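\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz,enumerate}

\title{Tilings of the sphere by congruent quadrilaterals with edge combination $a^2bc$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\aaa{\alpha}
\newcommand\bbb{\beta}
\newcommand\ccc{\gamma}
\newcommand\ddd{\delta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification of edge-to-edge tilings of the sphere by congruent $a^2bc$-quadrilaterals. Outside the $2$-layer earth map tilings, one counting lemma and some inequalities show that the tiles come in groups of four around right angles. The flip modifications are then found by a congruence modulo $3$ along a decagon. The existence of all the tilings is also proved.
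\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent triangles were classified by Ueno and Agaoka \cite{ua}, following Sommerville and Davies. The most general quadrilateral that admits such a tiling has edges $a,a,b,c$ in this order, with $a,b,c$ distinct. Its tilings were classified by Liao, Qian, Wang and Xu \cite{lqwx}, who examine the possible neighborhoods of a tile whose vertices have small degrees. They were classified independently by Cheung and Luk \cite{cl} and by Cheung, Luk and Yan \cite{cly}, who use global counting and adjacent angle deduction. This paper gives a simpler proof of the result, in the form stated in \cite{lqwx}.

We label the quadrilateral as in Fig.~\ref{quad}. Its edges are great arcs and its boundary is simple, but it need not be convex. An \emph{$a^2bc$-tiling} is an edge-to-edge tiling of the unit sphere by copies of such a quadrilateral in which every vertex has degree at least $3$. Tilings are considered up to isometry and up to the exchange $(\bbb,b)\leftrightarrow(\ccc,c)$.

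\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,2)--(0,0)--(2,0);
\draw[line width=1.5] (2,0)--(2,2);
\draw[dashed] (0,2)--(2,2);
\node at (0.3,0.3) {$\aaa$}; \node at (1.7,0.3) {$\bbb$};
\node at (0.3,1.7) {$\ccc$}; \node at (1.7,1.7) {$\ddd$};
\node at (-0.3,-0.2) {$A$}; \node at (2.3,-0.2) {$B$};
\node at (-0.3,2.2) {$C$}; \node at (2.3,2.2) {$D$};
\node at (1,-0.25) {$a$}; \node at (-0.25,1) {$a$};
\node at (2.25,1) {$b$}; \node at (1,2.25) {$c$};
\end{tikzpicture}
\caption{The tile.}\label{quad}
\end{figure}

\begin{theorem*}
The $a^2bc$-tilings are precisely the following.
\begin{enumerate}
\item For each $n\ge3$, a $2$-parameter family of $2$-layer earth map tilings $T(2n\,\bbb\ccc\ddd,2\aaa^n)$, with $2n$ tiles.
\item A $1$-parameter family of quadrilateral subdivisions of the octahedron $T(8\aaa^3,6\ddd^4,12\bbb^2\ccc^2)$, with $24$ tiles, and the flip modification
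\[
T(2\aaa^3,6\aaa\ccc^2,6\ddd^4,6\bbb^2\ccc^2,6\aaa^2\bbb^2)
\]
of the member with $\bbb=\frac\pi3$.
\item For each $n\ge2$, the $3$-layer earth map tiling
\[
T(4n\,\aaa\ccc^2,2\bbb^{2n},2n\,\ddd^4,2n\,\aaa^2\bbb^2)
\]
by $8n$ copies of a unique quadrilateral and, when $n=2m+1$, its two flip modifications
\begin{gather*}
T((8m+4)\aaa\ccc^2,4\aaa\bbb^{2m+2},(4m+2)\ddd^4,4m\,\aaa^2\bbb^2),\\
T((8m+2)\aaa\ccc^2,2\aaa\bbb^{2m+2},2\bbb^{2m}\ccc^2,(4m+2)\ddd^4,(4m+2)\aaa^2\bbb^2).
\end{gather*}
\end{enumerate}
Just one quadrilateral occurs in both the second and the third class. It has $\aaa=\ccc=2\bbb=\frac{2\pi}3$ and $\ddd=\frac\pi2$, it is half of a face of the regular dodecahedron, and it has five tilings.
\end{theorem*}

A vertex is written as the product of its angles, and $T(\cdots)$ lists all vertices with their multiplicities. For a given tile, each list in the theorem describes one tiling. We write $\aaa\bbb^2\cdots$ for a vertex with at least one $\aaa$ and at least two $\bbb$'s, and so on.

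Two things make the proof short. First, when $\aaa\ccc^2$ is a vertex, a division of the tiles into \emph{inner} and \emph{outer} ones shows that $\ddd$ occurs only at $\ddd^4$, before any tiling is drawn. Second, the flip modifications are not assembled tile by tile. One vertex determines half of the tiling, and a count modulo $3$ along the boundary of this half determines the other. In particular, the eleven configurations of special $334d$-, $335d$- and $344d$-tiles in \cite{lqwx} and the tables of vertices there are not needed.

Several ingredients come from the earlier work and are proved again here. The Parity and Balance Lemmas are in \cite{cl,lqwx}, and Lemma~\ref{neq} is in \cite{lqwx} for $\aaa<\pi$. Lemma~\ref{count} is a counting lemma of \cite{cl}, combined with parity and with its constant retained. Passing from one end of an edge to the other is the adjacent angle deduction of \cite{wy}. Section~\ref{secbcd} follows \cite{lqwx}. That paper also observes that the tiles at $\ddd^4$ form two symmetric pentagons, and that consecutive $\bbb$'s force part of an earth map tiling. The halves $H$ and $K$ of Section~\ref{secoct} are used there to describe the flips; see \cite{ly} for the pentagonal version of $H$.

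\subsubsection*{Outline of the Paper}

Section~\ref{secbasic} collects the tools. The proof is then divided according to the vertices of degree $3$. Section~\ref{secbcd} treats $\bbb\ccc\ddd$, and Section~\ref{seca3} treats the case where $\aaa^3$ is the only type. For $\aaa\ccc^2$, Section~\ref{secac2} finds the angles and Section~\ref{secoct} finds the tilings.

\section{Basic Facts}\label{secbasic}

\subsection*{Vertex and Angle}

A tiling with $f$ tiles has $2f$ edges, and so $f+2$ vertices by Euler's formula. The degrees add up to $4f$, so some vertex has degree $3$. Adding all the angles gives
\begin{equation}\label{sum}
\aaa+\bbb+\ccc+\ddd=2\pi+\tfrac{4\pi}{f}.
\end{equation}

\begin{lemma}[Parity Lemma]
At a vertex, the numbers of $\bbb$, $\ccc$ and $\ddd$ are all even or all odd, and in the odd case there is no $\aaa$. A vertex with neither $\bbb$ nor $\ccc$ is a power of $\aaa$ or of $\ddd$. The possible vertices of degree $3$ are $\aaa^3$, $\aaa\bbb^2$, $\aaa\ccc^2$, $\bbb\ccc\ddd$.
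\end{lemma}

\begin{proof}
The $b$-edges at the vertex pair off its angles $\bbb,\ddd$, and the $c$-edges pair off its angles $\ccc,\ddd$. By \eqref{sum}, the four angles never occur together. The angles $\aaa$ and $\ddd$ cannot be adjacent, since they have no edge length in common. The list for degree $3$ follows.
\end{proof}

We speak of \emph{even} and \emph{odd} vertices, and use this lemma without further mention.

\begin{lemma}[Balance Lemma]\label{balance}
If one of $\bbb,\ccc,\ddd$ is at least $\pi$, then every vertex is $\bbb\ccc\ddd$ or a power of $\aaa$.
\end{lemma}

\begin{proof}
That angle is never repeated at a vertex. So it occurs once at each odd vertex and nowhere else, and there are $f$ odd vertices. Each needs a $\bbb$, a $\ccc$ and a $\ddd$, and this uses up all $f$ copies of these angles.
\end{proof}

\begin{lemma}\label{count}
If $\bbb\ccc\ddd$ and $\aaa\bbb^2$ are not vertices, then at least six vertices are among $\bbb^4$, $\bbb^2\ddd^2$, $\ddd^4$.
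\end{lemma}

\begin{proof}
Give $\aaa,\ccc$ weight $2$ and $\bbb,\ddd$ weight $1$. The total weight $w$ of a vertex is even, and the sum of $6-w$ over all vertices is $6(f+2)-6f=12$. The only vertices with $w<6$ are the three listed, and they have $w=4$.
\end{proof}

\subsection*{Edge}

Each of the two tiles along an $a$-edge has $\aaa$ at exactly one end of it. This gives the following rule.
\begin{quote}
\textbf{Edge Rule.} An $a$-edge lies between two $\aaa$'s at one end if and only if neither angle next to it at the other end is $\aaa$.
\end{quote}

\begin{lemma}\label{neq}
If $\bbb\ccc\ddd$ is not a vertex, then $\bbb,\ccc,\ddd<\pi$ and $\bbb\ne\ccc$.
\end{lemma}

\begin{proof}
The inequalities follow from Lemma~\ref{balance}. As $\ddd\neq\pi$, the great circles of the edges $BD$ and $CD$ meet only at $\pm D$. If $\bbb=\ccc$, they are exchanged by the reflection in the bisector $\ell$ of $\aaa$. A point where one of them meets $\ell$ then lies on both. So $D\in\ell$, the reflection exchanges the two edges, and $b=c$, a contradiction.
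\end{proof}

\subsection*{Basic Techniques}

Besides spherical trigonometry, we use two standard facts. A simple spherical polygon with all angles less than $\pi$ is convex. A complete simply connected surface of constant curvature $1$ is isometric to the unit sphere \cite[Chapter 8]{dc}. The second fact gives the following.
\begin{quote}
\textbf{Gluing Principle.} If spherical polygons are glued along edges of equal length into a topological sphere, with angle sum $2\pi$ at every vertex, then they tile the unit sphere.
\end{quote}

\section{$\bbb\ccc\ddd$-Vertex}\label{secbcd}

\begin{proposition}\label{bcd}
An $a^2bc$-tiling with a vertex $\bbb\ccc\ddd$ is a $2$-layer earth map tiling $T(2n\,\bbb\ccc\ddd,2\aaa^n)$, with $n\ge3$.
\end{proposition}

\begin{proof}
Every odd vertex contains $\bbb\ccc\ddd$ and therefore equals it. A vertex $\bbb^2\ddd^2\cdots$ or $\ccc^2\ddd^2\cdots$ would give $\ccc\ge\pi$ or $\bbb\ge\pi$, against Lemma~\ref{balance}. So every vertex $\bbb\ddd\cdots$ or $\ccc\ddd\cdots$ is $\bbb\ccc\ddd$.

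The $b$-edge at $\bbb\ccc\ddd$ lies between $\bbb$ and $\ddd$. At its other end it lies between $\ddd$ and $\bbb$, so that end is again $\bbb\ccc\ddd$. The same holds for the $c$-edge. We obtain a simple closed path of $n$ edges $b$ alternating with $n$ edges $c$, from which $a$-edges leave alternately to the two sides (Fig.~\ref{two}). Consecutive tiles on one side share an $a$-edge and have their $\aaa$'s at its far end. Hence the $n$ tiles on each side close up around a vertex $\aaa^n$, called a pole.
\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \x in {0,3,6}{
\begin{scope}[xshift=\x cm]
\draw (0,0.3)--(0,1.6) (1.5,-0.3)--(1.5,-1.6);
\draw[line width=1.5] (0,0.3)--(1.5,-0.3);
\draw[dashed] (1.5,-0.3)--(3,0.3);
\node at (0.3,0.6) {\small $\bbb$}; \node at (2.7,0.55) {\small $\ccc$};
\node at (1.5,0.1) {\small $\ddd$}; \node at (1.5,1.5) {\small $\aaa$};
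\node at (1.2,-0.6) {\small $\ccc$}; \node at (1.8,-0.6) {\small $\bbb$};
\fill[white] (0.95,-0.95) rectangle (1.42,-0.36) (1.58,-0.95) rectangle (2.1,-0.3);
\node at (1.2,-0.62) {\small $\bbb$}; \node at (1.8,-0.62) {\small $\ccc$};
\node at (3,-0.15) {\small $\ddd$}; \node at (3,-1.5) {\small $\aaa$};
\end{scope}}
\draw (9,0.3)--(9,1.6);
\end{tikzpicture}
\caption{The $2$-layer earth map tiling. The vertical edges run to the poles.}\label{two}
\end{figure}

\subsection*{Geometric realization}

By the Gluing Principle, every tile with $\aaa=\frac{2\pi}n$ and $\bbb+\ccc+\ddd=2\pi$ admits this tiling. To count parameters, let $E,F$ be the midpoints of $BD,CD$. The half-turns about $E$ and $F$ preserve the tiling and exchange the poles. Their composition fixes $A$ and takes $B$ to $C$, so it is a rotation by $\aaa$ about $A$. Hence $E,F$ lie on the equator of $A$, at distance $\frac\pi n$ or $\pi-\frac\pi n$. Given $A,E,F$, the point $D$ determines the tile. So there are at most two parameters.

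Conversely, take $E,F$ on the equator at distance $\frac\pi n$. Take any $D$ near their midpoint with $DE\ne DF$, and let $B,C$ be its images under the half-turns. Then $ABDC$ is a simple quadrilateral with $AB=AC$ near $\frac\pi2$, and with $b\ne c$ both near $\frac\pi n$. Its images under the group generated by the half-turns form the tiling. So the family has exactly two parameters.

\section{$\aaa^3$-Vertex}\label{seca3}

Going around a face of the regular spherical octahedron, divide each side into arcs of lengths $b$ and $c=\frac\pi2-b$. Join the three division points to the center of the face, and extend the pattern by reflections in the sides. This is a \emph{quadrilateral subdivision of the octahedron}, $T(8\aaa^3,6\ddd^4,12\bbb^2\ccc^2)$.

\begin{proposition}\label{a3}
If all degree $3$ vertices of an $a^2bc$-tiling are $\aaa^3$, then it is a quadrilateral subdivision of the octahedron.
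\end{proposition}

\begin{proof}
We have $\aaa=\frac{2\pi}3$ and $\bbb\ne\ccc$. At $\aaa^3$, the three sides $AB$ cannot all be paired with each other. So one is paired with a side $AC$, and there is a vertex $V=\bbb\ccc\cdots$.

Suppose $\ddd\ne\frac\pi2$. Then $\ddd^4$ does not occur, and $\bbb^4$, $\bbb^2\ddd^2$ do not both occur. By Lemma~\ref{count}, one of the last two occurs at least six times. By symmetry, so does one of $\ccc^4$, $\ccc^2\ddd^2$. Since $\bbb\ne\ccc$, we may assume that these are $\bbb^4$ and $\ccc^2\ddd^2$. Then \eqref{sum} gives $f=24$, so the six vertices $\bbb^4$ leave no $\bbb$ for $V$. Therefore $\ddd=\frac\pi2$. We may assume $\bbb<\ccc$, and \eqref{sum} gives
\[
\bbb+\ccc>\tfrac{5\pi}6,\qquad \ccc>\tfrac{5\pi}{12}.
\]

Next, $\ccc\ne\frac\pi2$. Otherwise $\frac\pi3<\bbb<\frac\pi2$, and all angles exceed $\frac\pi3$. An odd $V$ would contain $\bbb\ccc\ddd$ and two more angles, which is more than $2\pi$. An even $V$ would contain $\bbb^2\ccc^2$, which leaves a positive gap smaller than $\frac\pi3$.

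Consider a vertex with more $\ccc$'s than $\bbb$'s. It has no $\bbb$, because $\bbb\ccc^3\ddd$ and $\bbb^2\ccc^4$ exceed $2\pi$. So it consists of $\ccc^2$ and some blocks $\aaa$, $\ccc^2$, $\ddd^2$ with total less than $\frac{7\pi}6$. There is room for just one block. But $\aaa\ccc^2$ is excluded by assumption, and $\ccc^4$, $\ccc^2\ddd^2$ by $\ccc\neq\frac\pi2$. So there is no such vertex. As $\bbb$ and $\ccc$ both occur $f$ times, they occur equally often at every vertex. Each of $\bbb\ccc\ddd^3$, $\bbb^3\ccc^3$, $\aaa\bbb^2\ccc^2$, $\bbb^2\ccc^2\ddd^2$ exceeds $2\pi$, so the vertices are $\aaa^3$, $\ddd^4$ and $\bbb^2\ccc^2$.

At $\bbb^2\ccc^2$, both $a$-edges lie between $\bbb$ and $\ccc$, and $\bbb+\ccc=\pi$. Hence the three tiles at any $\aaa^3$ form a triangle with three right angles. This is a face of the octahedron, subdivided as above. Since $\ddd$ occurs only at $\ddd^4$, two tiles sharing a $b$- or $c$-edge are mirror images in it. So neighboring faces are subdivided as mirror images.
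\end{proof}

\subsection*{Moduli of the quadrilateral subdivisions}

Up to the exchange of $b$ and $c$, we have $0<c<\frac\pi4$. With the center $\frac1{\sqrt3}(1,1,1)$ and the division point $(\cos c,\sin c,0)$, we find $\sqrt3\cos a=\cos c+\sin c$. Thus $a,b,c$ are distinct unless $\tan c=\sqrt3-1$, and we get a $1$-parameter family of $a^2bc$-tilings.

\section{$\aaa\ccc^2$-Vertex: the Angles}\label{secac2}

In this section $\aaa\ccc^2$ is a vertex. Then $\bbb\ccc\ddd$ is not a vertex by Proposition~\ref{bcd}, and $\aaa\bbb^2$ is not a vertex by Lemma~\ref{neq}. Using \eqref{sum}, we have
\begin{equation}\label{basic}
\aaa+2\ccc=2\pi,\qquad \bbb+\ddd>\ccc.
\end{equation}
Call a tile \emph{inner} if its $\aaa$ lies at a vertex $\aaa\ccc^2$, and \emph{outer} otherwise. A \emph{triple} means three consecutive $\aaa$'s at a vertex.

\begin{lemma}\label{local}
The following hold.
\begin{enumerate}[$(1)$]
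\item A vertex containing $\aaa$ is $\aaa\ccc^2$ or $\aaa^k\bbb^l$.
\item The $\bbb$ of an inner tile lies at a vertex containing $\aaa$.
\item Of the two tiles with $\ccc$ at a vertex $\aaa\ccc^2$, one is inner and one is outer. The $\aaa$ of the outer one is adjacent to the $\bbb$ of an inner tile.
\item If there is a triple, then some vertex contains $\ccc$ but not $\aaa$.
\item There are vertices $\aaa\bbb^2\cdots$ and $\aaa^2\cdots$, and $\ddd\le\frac\pi2<\ccc$.
\end{enumerate}
\end{lemma}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.45]
\draw (-1.2,-0.7)--(-1.2,0.7)--(0,0)--(1.2,0.7)--(1.2,-0.7);
\draw[line width=1.5] (-1.2,-0.7)--(0,-1.4)--(1.2,-0.7) (1.2,0.7)--(0,1.4);
\draw[dashed] (0,0)--(0,-1.4) (-1.2,0.7)--(0,1.4);
\node at (0,0.2) {\small $\aaa$}; \node at (-0.85,0.7) {\small $\ccc$};
\node at (0.82,0.7) {\small $\bbb$}; \node at (0,1.17) {\small $\ddd$};
\foreach \s in {1,-1}{
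\node at (0.16*\s,-0.12) {\small $\ccc$}; \node at (1.04*\s,0.42) {\small $\aaa$};
\node at (1.04*\s,-0.58) {\small $\bbb$}; \node at (0.15*\s,-1.1) {\small $\ddd$};}
\node at (0,0.7) {$T_1$}; \node at (-0.6,-0.35) {$T_2$}; \node at (0.6,-0.35) {$T_3$};
\end{tikzpicture}
\caption{The vertex $\aaa\ccc^2$. The tiles $T_1,T_2$ are inner and $T_3$ is outer.}\label{figac2}
\end{figure}

\begin{proof}
(1) Such a vertex is even. If it contains $\ccc$, it is $\aaa\ccc^2$. If it contains $\ddd$ but not $\ccc$, it contains $\aaa\bbb^2\ddd^2$, which exceeds $2\pi$ by \eqref{basic}.

(2), (3) Up to reflection, the tiles at $\aaa\ccc^2$ are as in Fig.~\ref{figac2}. The $\aaa$ of $T_2$ is adjacent to the $\ccc$ of $T_1$, so $T_2$ is inner by (1). The $\aaa$ of $T_3$ is adjacent to the $\bbb$ of $T_1$, so $T_3$ is outer.

(4) By the Edge Rule, the $\ccc$ of the middle tile is not adjacent to $\aaa$. So it is not at $\aaa\ccc^2$, and (1) applies.

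(5) By (1) and (2) there is a vertex $\aaa^k\bbb^l$ with $k\ge1$ and $l\ge2$. If $k=1$, then $l\ge4$, some $a$-edge lies between two $\bbb$'s, and its other end is $\aaa^2\cdots$. So $\aaa^2\cdots$ is a vertex in any case, which gives $\aaa<\pi$ and $\ccc>\frac\pi2$. A $b$-edge at $\aaa^k\bbb^l$ lies between two $\ddd$'s at its other end. Across their $c$-edges are two further angles, each $\ccc$ or $\ddd$. Hence $\ddd\le\frac\pi2$.
\end{proof}

\begin{lemma}\label{right}
We have $\ddd=\frac\pi2$.
\end{lemma}

\begin{proof}
Suppose $\ddd<\frac\pi2$. By Lemma~\ref{count}, $\bbb^4$ or $\bbb^2\ddd^2$ is a vertex, so $\bbb\ge\frac\pi2$. Every vertex $\aaa\bbb\cdots$ is therefore $\aaa^k\bbb^2$ with $k\ge2$. Such a vertex exists, so $\aaa+\bbb\le\pi$. By \eqref{sum} and \eqref{basic},
\[
\bbb+2\ddd>\ccc+\ddd>\pi .
\]
Consequently, adding any of $\bbb^2,\ccc^2,\ddd^2$ to $\ccc^2$ or to $\bbb\ccc\ddd$ gives more than $2\pi$. So $\ccc$ occurs only at $\aaa\ccc^2$. By Lemma~\ref{local}(4) there is no triple. As the $\aaa$'s at $\aaa^k\bbb^2$ are consecutive, every vertex $\aaa\bbb\cdots$ is $\aaa^2\bbb^2$.

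Lemma~\ref{local}(3) now applies to every tile. It shows that each $c$-edge separates an inner tile from an outer one. It also shows that both $\bbb$'s at $\aaa^2\bbb^2$ belong to inner tiles, since both $\aaa$'s belong to outer tiles. With Lemma~\ref{local}(2), it follows that an inner tile shares its $b$-edge with an inner tile. Thus the $\ddd$'s at any vertex fall into disjoint groups of four, arranged as
\[
\text{outer}\ \overset{c}{|}\ \text{inner}\ \overset{b}{|}\ \text{inner}\ \overset{c}{|}\ \text{outer}.
\]
So $\bbb^2\ddd^2$ is not a vertex. Hence $\bbb=\frac\pi2$ and $\frac\pi4<\ddd<\frac\pi2$. A vertex containing $\ddd$ is made of blocks $\ddd^4$ and $\bbb^2$. One block $\ddd^4$ leaves a positive gap smaller than $\pi$, in which neither block fits. This is a contradiction.
\end{proof}

Now \eqref{basic} gives
\begin{equation}\label{ab}
\aaa+2\bbb>\pi.
\end{equation}
The total number of $\ccc$'s and $\ddd$'s at a vertex is even. Since $\ccc>\ddd=\frac\pi2$, it is at most $2$ except at $\ddd^4$. So a vertex without $\aaa$ is one of
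\begin{equation}\label{noalpha}
\ddd^4,\quad \bbb^l,\quad \bbb^l\ccc^2\ (l\ge2),\quad \bbb^l\ccc\ddd\ (l\ge3),\quad \bbb^l\ddd^2\ (l\ge2).
\end{equation}

\begin{lemma}\label{triple}
A vertex with a triple is $\aaa^3$. If it occurs, then $\aaa=\ccc=\frac{2\pi}3$ and $\bbb=\frac\pi3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}(4), $\bbb^l\ccc^2$ or $\bbb^l\ccc\ddd$ is a vertex. By \eqref{basic} and \eqref{ab}, both $2\bbb+2\ccc$ and $3\bbb+\ccc+\ddd$ exceed $3\pi-2\aaa$. Hence $\aaa>\frac\pi2$. Then $\aaa^4$ and $\aaa^3\bbb^2$ exceed $2\pi$, so the vertex with the triple is $\aaa^3$. This gives $\aaa=\ccc=\frac{2\pi}3$ and $\bbb>\frac\pi6$. The vertex $\aaa\bbb^2\cdots$ is now $\aaa^2\bbb^2$, $\aaa\bbb^4$ or $\aaa\bbb^6$, so $\bbb=\frac\pi3$ or $\frac{2\pi}9$. The second value is impossible, as it requires $l=3$ in $\bbb^l\ccc^2$ and $l=\frac{15}4$ in $\bbb^l\ccc\ddd$.
\end{proof}

\begin{proposition}\label{angles}
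If $\aaa\ccc^2$ is a vertex of an $a^2bc$-tiling, then $f=8n$ for an integer $n\ge2$, and
\begin{equation}\label{values}
\aaa=\pi-\tfrac\pi n,\qquad \bbb=\tfrac\pi n,\qquad \ccc=\tfrac\pi2+\tfrac\pi{2n},\qquad \ddd=\tfrac\pi2 .
\end{equation}
Every vertex is $\aaa\ccc^2$, $\aaa^2\bbb^2$, $\ddd^4$, $\aaa^3$ (only if $n=3$), or one of
\begin{equation}\label{poles}
\bbb^{2n},\qquad \aaa\bbb^{n+1}\ (n\text{ odd}),\qquad \bbb^{n-1}\ccc^2\ (n\text{ odd}).
\end{equation}
At least one vertex in \eqref{poles} occurs.
\end{proposition}

\begin{proof}
By \eqref{ab}, a vertex $\aaa^k\bbb^l$ with $k\ge2$ has $l\le2$, so its $\aaa$'s are consecutive. By Lemma~\ref{triple} it is $\aaa^2\bbb^2$ or $\aaa^3$. One of these occurs by Lemma~\ref{local}(5), and either gives $\aaa+\bbb=\pi$.

Suppose $U=\bbb^l\ccc\ddd$ or $\bbb^l\ddd^2$ is a vertex. The angles in Lemma~\ref{triple} would require $l=\frac52$ or $l=3$ respectively, so there is no triple. Let $T$ be any tile with $\ddd$ at $U$. This $\ddd$ is adjacent to $\bbb$ across its $b$-edge. So the $\bbb$ of $T$ lies at a vertex with $\ddd$, and hence without $\aaa$. By Lemma~\ref{local}(2), $T$ is outer. If the $\ccc$ of $T$ also lay at a vertex without $\aaa$, the Edge Rule would give a triple. So it lies at $\aaa\ccc^2$. The tile across the $c$-edge of $T$ then has $\ddd$ at $U$ too, and is outer by the same argument. This contradicts Lemma~\ref{local}(3).

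Apart from $\aaa\ccc^2$, $\aaa^2\bbb^2$, $\ddd^4$, $\aaa^3$, this leaves $\bbb^l$, $\aaa\bbb^l$, $\bbb^l\ccc^2$. One of the last three occurs, since otherwise the tiling has more $\aaa$'s than $\bbb$'s. With $n=\pi/\bbb>1$, their angle sums give $l=2n$, $n+1$, $n-1$ respectively. As $l$ is even, $n$ is an integer, and it is odd in the last two cases. Finally, \eqref{basic} and \eqref{sum} give \eqref{values} and $f=8n$.
\end{proof}

\section{$\aaa\ccc^2$-Vertex: the Tilings}\label{secoct}

We first construct the tile and the tilings, and then show that there are no others.

\subsection*{The quadrilateral}

\begin{lemma}\label{shape}
For each $n\ge2$, there is a unique simple quadrilateral $Q_n$ with $AB=AC$ and the angles \eqref{values}. Its edge lengths $a,b,c$ are distinct.
\end{lemma}

\begin{proof}
Such a quadrilateral is convex. The diagonal $BC$, of length $x$, cuts it into triangles with angles $\aaa,\theta,\theta$ and $\bbb-\theta,\ccc-\theta,\ddd$, where $0<\theta<\bbb$. The cosine law for angles gives
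\begin{align*}
1+\cos\aaa&=(1+\cos x)\sin^2\theta,\\
\cos\ddd+\cos(\ccc-\bbb)&=(1+\cos x)\sin(\bbb-\theta)\sin(\ccc-\theta).
\end{align*}
Put $p=\sin(\bbb-\theta)/\sin\theta$ and $q=\sin(\ccc-\theta)/\sin\theta$. From $\aaa=\pi-\bbb$ and $\ccc=\frac{\pi+\bbb}2$ we get
\[
1+\cos\aaa=2\sin^2\tfrac\bbb2,\qquad \cos(\ccc-\bbb)=\sin\tfrac\bbb2,\qquad 2q\sin\tfrac\bbb2=1+p .
\]
So $\ddd=\frac\pi2$ is equivalent to $p(1+p)=1$, that is, to $p=\frac{\sqrt5-1}2$. Now $p=\sin\bbb\cot\theta-\cos\bbb$ is strictly decreasing, with value $1$ at $\frac\bbb2$ and $0$ at $\bbb$. So there is exactly one solution $\theta$, and $\frac\bbb2<\theta<\bbb$. It determines both triangles, which proves uniqueness.

For this $\theta$, the isosceles triangle exists, with $\cos a=\cot\theta\tan\frac\bbb2\in(0,1)$. Attach to its base the triangle with base angles $\bbb-\theta$ and $\ccc-\theta$. The third angle is $\frac\pi2$ by the calculation above, so we get $Q_n$. By the sine law,
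\[
\frac{\sin c}{\sin a}=p\sin\bbb<1,\qquad
\frac{\sin b}{\sin a}=q\sin\bbb=(1+p)\cos\tfrac\bbb2\ge\frac{1+\sqrt5}{2\sqrt2}>1.\qedhere
\]
\end{proof}

Four copies of $Q_n$ around $\ddd^4$ form an \emph{octagon} with all sides $a$ and two axes of symmetry. Its corners, in order, are
\[
\bbb^2,\ \aaa,\ \ccc^2,\ \aaa,\ \bbb^2,\ \aaa,\ \ccc^2,\ \aaa .
\]
We call $\bbb^2$ a \emph{tip} and $\ccc^2$ a \emph{notch}; see Fig.~\ref{figK}. The position of a tip determines the octagon. By Proposition~\ref{angles}, a tiling with a vertex $\aaa\ccc^2$ is made of $2n$ octagons.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (0,2)--(1.3,1.2)--(0.7,0)--(1.3,-1.2)--(0,-2)--(-1.3,-1.2)--(-0.7,0)--(-1.3,1.2)--cycle;
\draw[line width=1.5] (0,2)--(0,-2);
\draw[dashed] (-0.7,0)--(0.7,0);
\foreach \s in {1,-1}{\foreach \t in {1,-1}{
\node at (0.2*\s,1.6*\t) {\small $\bbb$};
\node at (1*\s,1.12*\t) {\small $\aaa$};
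\node at (0.6*\s,0.22*\t) {\small $\ccc$};
\node at (0.18*\s,0.22*\t) {\small $\ddd$};}}
\begin{scope}[xshift=6cm]
\foreach \r in {0,120,240}{
\begin{scope}[rotate=\r]
\draw (0,0)--(90:2)--(120:2)--(150:2)--(180:2)--(210:2);
\fill (90:1.05) circle (0.04);
\node at (150:0.25) {\small $\aaa$};
\node at (107:1.1) {\small $\bbb^2$}; \node at (73:1.1) {\small $\ccc^2$};
\node at (96:1.78) {\small $\aaa$}; \node at (84:1.78) {\small $\aaa$};
\node at (121:1.68) {\small $\ccc^2$};
\node at (150:1.76) {\small $\aaa$};
\node at (180:1.68) {\small $\bbb^2$};
\end{scope}}
\end{scope}
\end{tikzpicture}
\caption{The octagon, and the union $K$ of three octagons (schematic).}\label{figK}
\end{figure}

\subsection*{$3$-layer earth map tilings and their flip modifications}

Place octagons $O_1,O_2,\dots$ side by side with tips at one point. The common side of $O_i$ and $O_{i+1}$ ends between two $\aaa$'s. Put the tip of an octagon $W_i$ there. Since $\aaa+2\ccc=2\aaa+2\bbb=2\pi$, the octagons fit together as in Fig.~\ref{figH}, and the other tips of the $W_i$ meet at one point. Taking $n$ octagons of each kind in cyclic order, the Gluing Principle gives the \emph{$3$-layer earth map tiling} $T(4n\,\aaa\ccc^2,2\bbb^{2n},2n\,\ddd^4,2n\,\aaa^2\bbb^2)$.

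\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \x/\i in {0/1,4/2,8/3}{
\begin{scope}[xshift=\x cm]
\draw (-2,2.7)--(-2,1)--(-1,1)--(-1,-1)--(1,-1)--(1,1)--(2,1)--(2,2.7);
\draw (0,-1)--(0,-2.7);
\node at (0,0.5) {$O_{\i}$};
\node at (0,2.5) {\small $\bbb^2$}; \node at (0,-0.68) {\small $\bbb^2$};
\foreach \s in {1,-1}{
\node at (1.75*\s,1.22) {\small $\aaa$};
\node at (0.8*\s,1.3) {\small $\ccc^2$};
\node at (0.77*\s,-0.78) {\small $\aaa$};}
\end{scope}}
\foreach \x/\i in {2/1,6/2}{
\begin{scope}[xshift=\x cm]
\node at (0,-0.5) {$W_{\i}$};
\node at (0,-2.5) {\small $\bbb^2$}; \node at (0,0.65) {\small $\bbb^2$};
\foreach \s in {1,-1}{
\node at (1.75*\s,-1.22) {\small $\aaa$};
\node at (0.8*\s,-1.33) {\small $\ccc^2$};
\node at (0.77*\s,0.78) {\small $\aaa$};}
\end{scope}}
\node at (4,3.2) {$v_0$}; \node at (4,-3.1) {$v_5$};
\node at (-2.35,0.9) {$v_1$}; \node at (-1.35,0.7) {$v_2$};
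\node at (-1.35,-1.1) {$v_3$}; \node at (-0.35,-1.35) {$v_4$};
\node at (10.35,0.9) {$v_9$}; \node at (9.35,0.7) {$v_8$};
\node at (9.35,-1.1) {$v_7$}; \node at (8.35,-1.35) {$v_6$};
\end{tikzpicture}
\caption{The half $H$ for $m=2$. The upward edges meet at $v_0$ and the downward edges at $v_5$.}\label{figH}
\end{figure}

For $n=2m+1$, let $H$ be the disk formed by the $n$ octagons $O_1,\dots,O_{m+1}$, $W_1,\dots,W_m$. Its interior vertices are $4m\,\aaa\ccc^2$, $(2m-1)\aaa^2\bbb^2$ and $(2m+1)\ddd^4$. Its boundary is a decagon with the following angles, the indices being taken modulo $10$:
\[
\begin{array}{cccccc}
v_0&v_{\pm1}&v_{\pm2}&v_{\pm3}&v_{\pm4}&v_5\\ \hline
\rule{0pt}{2.6ex}\bbb^{2m+2}&\aaa&\ccc^2&\aaa&\aaa\bbb^2&\bbb^{2m}
\end{array}
\]
The angle at $v_i$ has value $\aaa$ for odd $i$ and $2\pi-\aaa$ for even $i$. So for any odd $s$, we get a tiling by gluing $v_i$ to the vertex $v'_{s-i}$ of a second copy of $H$. By the mirror symmetry of $H$, we may take $s=1,3,5$. The vertices on the decagon are then
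\[
\begin{array}{ll}
s=5:& 2\bbb^{4m+2},\ 4\aaa\ccc^2,\ 4\aaa^2\bbb^2;\\
s=1:& 4\aaa\bbb^{2m+2},\ 4\aaa\ccc^2,\ 2\aaa^2\bbb^2;\\
s=3:& 2\aaa\bbb^{2m+2},\ 2\bbb^{2m}\ccc^2,\ 2\aaa\ccc^2,\ 4\aaa^2\bbb^2.
\end{array}
\]
The first tiling is the earth map tiling. The other two arise from it by reflecting the second half in an axis of the decagon. Adding the interior vertices shows that they are the two flip modifications in the theorem.

\subsection*{The flip modification of a quadrilateral subdivision}

For $n=3$, let $K$ be the union of three octagons in Fig.~\ref{figK}. Its interior vertices are $\aaa^3$, $3\bbb^2\ccc^2$ and $3\ddd^4$. Its boundary angles are $\aaa^2,\ccc^2,\aaa,\bbb^2$, repeated three times, with values $\frac{4\pi}3,\frac{4\pi}3,\frac{2\pi}3,\frac{2\pi}3$. A second copy of $K$ can be glued to it in two ways, which differ by a reflection. These four angles meet either $\aaa,\bbb^2,\aaa^2,\ccc^2$ or $\bbb^2,\aaa,\ccc^2,\aaa^2$, and we get
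\begin{equation}\label{twoK}
T(8\aaa^3,6\ddd^4,12\bbb^2\ccc^2),\qquad T(2\aaa^3,6\aaa\ccc^2,6\ddd^4,6\bbb^2\ccc^2,6\aaa^2\bbb^2).
\end{equation}
By Proposition~\ref{a3} and Lemma~\ref{shape}, the first is the unique quadrilateral subdivision with $\bbb=\frac\pi3$. The second is its flip modification.

\subsection*{Completion of the classification}

By the \emph{gap} at a boundary vertex of $H$ or $K$, we mean the angle left uncovered there.

\begin{proposition}\label{noa3}
An $a^2bc$-tiling with a vertex $\aaa\ccc^2$ and no vertex $\aaa^3$ is a $3$-layer earth map tiling or one of its two flip modifications.
\end{proposition}

\begin{proof}
Take a vertex $P$ from \eqref{poles}. By the Edge Rule and Proposition~\ref{angles}, every $a$-edge at $P$ that is not next to $\aaa$ ends at $\aaa^2\bbb^2$. The tip there determines a further octagon. Comparing with Fig.~\ref{figH}, we find the following.
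\begin{itemize}
\item If $P=\bbb^{2n}$, we get the whole earth map tiling.
\item If $P=\aaa\bbb^{2m+2}$, its $m+1$ tips and the $m$ edges between them give a copy of $H$ with $v_0=P$.
\item If $P=\bbb^{2m}\ccc^2$, its $m$ tips and its $m+1$ edges $a$ give a copy of $H$ with $v_5=P$.
\end{itemize}
So we may assume that $n=2m+1$ and that the tiling contains $H$.

In units of $\bbb$, the corner $\aaa$, the tip and the notch have sizes $2m$, $2$ and $2m+2$. The gap at an even-indexed $v_i$ has size $2m$, so it is filled by $\aaa$ or by $\bbb^{2m}$. The gap at an odd-indexed $v_i$ has size $2m+2$, so it is filled by
\[
\ccc^2,\qquad \aaa\bbb^2,\qquad \bbb^{2m+2},\qquad\text{or}\qquad \aaa^2\ \text{(only if $m=1$)}.
\]
Let these four fillings occur $g,r,h,e$ times respectively. Since $\aaa^3$ is not a vertex, the last one is possible only at $v_5$, so $e\le1$.

Each corner $\aaa$ of an octagon is next to exactly one notch, and each notch is next to two corners $\aaa$. Hence exactly $2g$ gaps are filled by a single $\aaa$. Each of the ten boundary edges has, on its outer side, an $\aaa$ at exactly one end. Counting these ends, and counting the odd indices, gives
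\[
4g+r+2e=10,\qquad g+r+h+e=5 .
\]
So $3g=5+h-e$. As $3$ divides neither $4$ nor $5$, we have $h\ge1$.

Thus the gap at some $v_s$, with $s$ odd, is filled by $m+1$ tips. As above, they give a second copy $H'$ of $H$, with $v_0'=v_s$. Its octagons $O_i'$ lie outside $H$. So does each $W_i'$: its notches are filled by corners of $O_i'$ and $O'_{i+1}$, whereas every octagon of $H$ has a notch filled from within $H$. Therefore $H$ and $H'$ account for all $2n$ octagons, and the tiling is one of the three gluings.
\end{proof}

\begin{proposition}\label{witha3}
An $a^2bc$-tiling with vertices $\aaa\ccc^2$ and $\aaa^3$ is the flip modification of the quadrilateral subdivision with $\bbb=\frac\pi3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{angles}, $n=3$ and no vertex has two notches. So the three octagons at $\aaa^3$ form $K$. The gaps around $K$ are \emph{narrow}, of size $\frac{2\pi}3$, or \emph{wide}, of size $\frac{4\pi}3$. Three boundary edges join two narrow gaps and three join two wide gaps. Call them narrow and wide edges. They alternate around the boundary.

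The octagon outside a narrow edge fills one of the two gaps with $\aaa$. Its next corner in that direction is a notch, which fills a wide gap. So it also contains the following wide edge, with the notch at the nearer end. A wide edge cannot be reached in this way from both directions, since no side has notches at both ends. Hence the direction is the same for all three narrow edges, and there are at most two ways to place the octagons outside them. The tilings \eqref{twoK} realize two such ways, and in each the three octagons cover the complement of $K$. So our tiling is one of \eqref{twoK}, and only the second has $\aaa\ccc^2$.
\end{proof}

\begin{proof}[Proof of the Theorem]
There is a vertex of degree $3$. Up to exchanging $\bbb$ and $\ccc$, either $\bbb\ccc\ddd$ is a vertex, or $\aaa\ccc^2$ is a vertex, or all degree $3$ vertices are $\aaa^3$. Propositions~\ref{bcd}, \ref{a3}, \ref{noa3} and \ref{witha3} show that the tiling is in the list. All tilings in the list have been constructed, with the stated numbers of parameters.

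A quadrilateral in both the second and the third class has $\aaa=\frac{2\pi}3$, so it is $Q_3$. An axis of symmetry cuts a face of the regular spherical dodecahedron into two quadrilaterals with $AB=AC$ and the angles of $Q_3$. By Lemma~\ref{shape} they are copies of $Q_3$. The tilings by $Q_3$ are the three gluings of $H$ and the two gluings of $K$. These five tilings are distinct, since their lists of vertices differ.
\end{proof}

\end{document}
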